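# A χ²-type inequality for rational filters with an application to the consistency of BIC for unrestricted ARMA models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the selection of the order of an ARMA process by penalized Gaussian likelihood, when the exact likelihood is maximized over the whole parameter set and nothing keeps the roots away from the unit circle. A chaining argument gives a bound, with the exact leading constant, for the projection of the noise onto the random spaces generated by rational filters. We deduce that the penalty $\gamma(p+q)\log n$ is strongly consistent for every $\gamma>1/4$, and hence that BIC is, provided the largest order considered is $o(\log n)$. Both thresholds are sharp. For Gaussian innovations consistency fails when $\gamma<1/4$. Whatever $\gamma$, it fails on white noise once orders up to a large multiple of $\log n$ are allowed.

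## 1. Introduction

### 1.1. Selecting the order of an ARMA process

Let $X=(X_0,\dots,X_{n-1})'$ be observations of a centered stationary time series. For $p,q\ge0$, let $\mathcal F_{p,q}$ be the set of spectral densities
$$f(\omega)=\sigma^2\left|Q(e^{i\omega})/P(e^{i\omega})\right|^2,\qquad \sigma>0,$$
where $P,Q$ are real polynomials of degrees at most $p,q$ with $P(0)=Q(0)=1$, $P$ has no zero in the closed unit disc, and $Q$ has none in the open unit disc. This parametrizes all stationary ARMA$(p,q)$ models. Writing $\Gamma_n(f)$ for the $n\times n$ covariance matrix, set
$$\ell_n(f)=-\tfrac12\log\det\Gamma_n(f)-\tfrac12X'\Gamma_n(f)^{-1}X,\qquad \hat\ell_n(p,q)=\sup_{f\in\mathcal F_{p,q}}\ell_n(f).$$
The order is estimated by any minimizer $(\hat p,\hat q)$ of
$$\mathrm{crit}(p,q)=-\hat\ell_n(p,q)+\gamma(p+q)\log n,\qquad p+q\le K_n. \tag{1}$$
The choice $\gamma=1/2$ is the BIC of Schwarz (1978).

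The classical consistency theorem is due to Hannan (1980). It covers BIC, and also the $\log\log n$ penalties of Hannan & Quinn (1979). It assumes that the orders are bounded and that the maximization is restricted to polynomials $Q$ whose zeros stay at a fixed distance from the unit circle. Extensions can be found in Hannan & Deistler (1988, Chapter 5) and Pötscher (1990). For recent work on other non-identifiable models with dependent data, see Mendes (2026).

The restriction on the zeros is not a mere convenience. In an overfitted model, $P$ and $Q$ may have an almost common factor whose roots are free, and the likelihood ratio is no longer tight when these roots may approach the circle. We refer to Hannan (1982), Veres (1987) and, for compact parameter sets, Dacunha-Castelle & Gassiat (1999). Moreover, the restricted set has to contain the unknown parameter.

Csiszár & Shields (2000) and Gassiat & van Handel (2013) have argued that the consistency of BIC should not rest on such prior bounds, and they addressed the matter for Markov chains and location mixtures. For ARMA models it has, to our knowledge, remained open whether BIC computed from the unrestricted maximum likelihood is consistent, even for bounded $K_n$, and which penalty is minimal.

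### 1.2. Chaining and χ²-type variables

Our starting point is the following result, obtained by chaining along partitions that are fine for two norms at once.

**Theorem 1** (Baraud, 2009, Theorem 3). *Let $S$ be a linear space of dimension $D$ with two norms $\|\cdot\|_{(2)}$ and $\|\cdot\|_{(\infty)}$. Let $(Y_s)_{s\in S}$ be a centered continuous process with $Y_0=0$. Assume that for some $c\ge0$, all $s,t\in S$ and all $\lambda\ge0$ with $\lambda c\|s-t\|_{(\infty)}<1$,*
$$\log\mathbb E\,e^{\lambda(Y_s-Y_t)}\le\frac{\lambda^2\|s-t\|_{(2)}^2}{2(1-\lambda c\|s-t\|_{(\infty)})}.$$
*Then, with probability at least $1-2e^{-x}$, the supremum of $|Y_s|$ over $\{\|s\|_{(2)}\le v,\ c\|s\|_{(\infty)}\le b\}$ is at most $18\,(v\sqrt{D+x}+b(D+x))$.*

Baraud uses this inequality to control the squared norm of the projection of a non-Gaussian vector onto a linear space, and then to calibrate a penalty. His argument has two ingredients. The cost of chaining depends only on the dimension, whatever the norms. The departure from the Gaussian case is confined by working on an event where the projection is small in sup-norm.

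We follow the same plan. Once $Q$ is fixed, fitting an ARMA model is essentially a linear regression, so the likelihood ratio is dominated by a supremum of χ²-type variables. There are three new difficulties: the spaces depend on the noise, they form a non-compact continuum, and a statement about BIC requires the exact leading constant.

### 1.3. What do we prove?

Let $(p_0,q_0)$ be the true order. We show that, for Gaussian innovations and fixed $p\ge p_0$, $q\ge q_0$,
$$\frac{\hat\ell_n(p,q)-\hat\ell_n(p_0,q_0)}{\log n}\longrightarrow k(p,q):=\left\lfloor\frac{\min(p-p_0,\,q-q_0)}{2}\right\rfloor\quad\text{a.s.}$$
The upper bound holds for sub-Gaussian innovations, uniformly over orders up to a small multiple of $\log n$. The critical value in (1) is therefore $\gamma=1/4$, and BIC is strongly consistent. We also show that the maximized log-likelihood of ARMA$(m,m)$ grows at least quadratically in $m$ once $m$ exceeds a large multiple of $\log n$. So, in contrast with Markov chains, the cutoff $K_n$ cannot be removed.

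The χ²-type bound is stated in Section 2 and applied to order selection in Section 3. Section 4 deals with large orders. All proofs are gathered in Section 5.

We write $|\cdot|_2$ for the Euclidean norm and $\Pi_S$ for the orthogonal projector onto $S$. For a power series $g=\sum_{t\ge0}g_tz^t$, we put $[g]_n=(g_0,\dots,g_{n-1})$ and identify this vector with a polynomial. The letters $c,C$ denote positive constants which may change from line to line and never depend on $n$ or on the fitted orders.

## 2. A chaining bound for projections onto filtered noise

**Assumption 1.** *The variables $(\xi_t)_{t\in\mathbb Z}$ are i.i.d. and centered, with variance 1. For some $a>0$, $\mathbb Ee^{\lambda\xi_0}\le e^{a^2\lambda^2/2}$ for all $\lambda\in\mathbb R$.*

We write $\xi=\sum_{t\ge0}\xi_tz^t$. Let $\mathcal Q_m$ be the set of real polynomials
$$Q(z)=\prod_{l=1}^m(1-\beta_lz),\qquad|\beta_l|\le1.$$
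We call the $\beta_l$ the reciprocal roots of $Q$; some of them may be zero. Fix $\delta_0\in(0,1)$. Let $\mathcal Q_{m,k}$ consist of those $Q\in\mathcal Q_m$ that have at most $k$ conjugate pairs of non-real reciprocal roots of modulus larger than $1-\delta_0$. Define
$$\mathcal K_Q=\{V/Q:\ V\text{ real},\ \deg V<m\},\qquad E_Q=\{(\phi,r)\in\mathcal K_Q^2:\ \phi(0)=0\},$$
and the random subspace of $\mathbb R^n$
$$S_n(Q)=\{[\phi\xi+r]_n:\ (\phi,r)\in E_Q\}.$$

**Theorem 2.** *Under Assumption 1, there exist $c,C>0$, depending only on $\delta_0$ and the law of $\xi_0$, such that the following holds almost surely for $n$ large enough. For all $1\le m\le c\log n$, $0\le k\le m$ and $Q\in\mathcal Q_{m,k}$,*
$$\tfrac12\left|\Pi_{S_n(Q)}[\xi]_n\right|_2^2\le k\log n+Cm\left(m+\sqrt{\log n}\right).$$

*Comparison with a fixed space.* For a deterministic space $S$ of dimension $D$, Theorem 1 with $c=0$ gives
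$$\mathbb P\left(|\Pi_S[\xi]_n|_2^2\ge C(D+x)\right)\le2e^{-x},\tag{2}$$
where $C$ depends on $a$ and on the chaining constant. A union bound based on (2) would put this constant in front of $k\log n$. In Theorem 2 it affects only the remainder.

*Comparison with the periodogram.* For $Q=1-2z\cos\omega+z^2$, the space $S_n(Q)$ contains the sinusoids of frequency $\omega$. The case $k=1$ is thus related to the maximum of the periodogram, which is equivalent to $\log n$ (An, Chen & Hannan, 1983). The same phenomenon governs the estimation of a number of sinusoids (Kavalieris & Hannan, 1994).

## 3. An application to order selection

**Assumption 2.** *The process $(X_t)$ is the stationary solution of $P_0(B)X_t=\sigma_0Q_0(B)\xi_t$, where $B$ is the backshift operator and $\sigma_0>0$. The real polynomials $P_0,Q_0$ are coprime, have degrees $p_0,q_0$, equal 1 at the origin, and have no zero in the closed unit disc.*

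We set $\Lambda_n(p,q)=\hat\ell_n(p,q)-\hat\ell_n(p_0,q_0)$.

### 3.1. Consistency

**Theorem 3.** *Under Assumptions 1 and 2, there exist $c,C>0$ such that the following holds almost surely for $n$ large enough and all $p+q\le c\log n$. If $p\ge p_0$ and $q\ge q_0$, then*
$$\Lambda_n(p,q)\le k(p,q)\log n+C(p+q+1)\left(p+q+\sqrt{\log n}\right).$$
*Otherwise $\Lambda_n(p,q)\le-\frac12\log^2n$.*

**Corollary 1.** *Under Assumptions 1 and 2, let $\gamma>1/4$ and $p_0+q_0\le K_n=o(\log n)$. Then, almost surely, $(\hat p,\hat q)=(p_0,q_0)$ for $n$ large enough. In particular, BIC is strongly consistent.*

Any cutoff with $K_n\to\infty$ and $K_n=o(\log n)$ is eventually admissible. The procedure therefore needs no prior information on the order or on the roots.

### 3.2. The minimal penalty

**Theorem 4.** *Under Assumption 2 with standard Gaussian innovations, $\Lambda_n(p,q)/\log n\to k(p,q)$ almost surely, for all fixed $p\ge p_0$ and $q\ge q_0$.*

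Take $(p,q)=(p_0+2,q_0+2)$. If $\gamma<1/4$ and $K_n\ge p_0+q_0+4$, then almost surely $(\hat p,\hat q)\ne(p_0,q_0)$ for all large $n$. In particular, the Hannan–Quinn criterion is inconsistent on the unrestricted parameter set. We do not decide the boundary case $\gamma=1/4$.

## 4. Beyond logarithmic orders

One might suspect that the quadratic term in Theorem 3 comes from the proof. The next result shows that the likelihood does grow quadratically in the order.

**Theorem 5.** *Let $(X_t)$ be Gaussian white noise. There exist numerical constants $c,C>0$ such that, almost surely for $n$ large enough,*
$$\Lambda_n(m,m)\ge cm^2\qquad\text{for all } C\log n\le m\le\sqrt n.$$

Taking $m=\lfloor\min(K_n/2,\sqrt n)\rfloor$ gives the following.

**Corollary 2.** *For every $\gamma>0$ there is $C_\gamma$ such that, if $K_n\ge C_\gamma\log n$ and $(X_t)$ is Gaussian white noise, then almost surely $(\hat p,\hat q)\neq(0,0)$ for $n$ large enough.*

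It is known that the likelihood of a Toeplitz covariance matrix is unbounded when the data are a combination of too few sinusoids; see Fuhrmann & Miller (1988). Our proof produces such a degeneracy inside a narrow frequency band, where it costs only a few parameters.

## 5. Proofs

In Sections 5.2 to 5.4 we put
$$L=\left\lceil A\left(m+\sqrt{\log n}\right)\right\rceil,$$
where $A\ge40$ is a large numerical constant. For large $n$, $e^L$ exceeds every fixed power of $\log n$. The constant $c$ in $m\le c\log n$ is chosen last, so that each of the finitely many quantities $e^{CL}$ below is at most $n^{1/10}$.

A union bound over the $n^2$-th roots of unity and the maximum principle show that, almost surely for large $n$,
$$\max_{0\le t<n}|\xi_t|\le\log n,\qquad\sup_{|z|\le1}|[\xi]_n(z)|\le\sqrt n\log n.\tag{3}$$
On this event, every series $\phi$ satisfies
$$|[\phi\xi]_n|_2\le\sqrt n\,\log n\;|[\phi]_n|_2.\tag{4}$$
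We also use the volume bound: in a normed space of dimension $D$, a subset of a ball of radius $r$ contains an $\epsilon$-net of itself with at most $(1+2r/\epsilon)^D$ points.

### 5.1. Two properties of rational series

**Lemma 1.** *Let $N\ge3$ and $\delta\in(0,1)$. There is $\mathcal N\subset\mathcal Q_m$ with $|\mathcal N|\le N^k(Cm\log N/\delta)^{2m}$ and the following property. For every $Q\in\mathcal Q_{m,k}$ there is $Q'\in\mathcal N$ such that $\psi=1-Q/Q'$ satisfies $|[\psi g]_N|_2\le\delta|[g]_N|_2$ for all series $g$.*

*Proof.* Replace each reciprocal root $\beta$ by a point $\beta'$ of the closed disc with
$$|\beta-\beta'|\le\frac{\delta}{8m}\max(1-|\beta'|,1/N),$$
keeping real roots real and conjugate pairs conjugate. Cutting the disc into dyadic annuli shows that the following numbers of points suffice:

- $CN(m/\delta)^2$ for an arbitrary pair;
- $C(m/\delta)^2$ for a pair of modulus at most $1-\delta_0$;
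- $C(m/\delta)\log N$ for a real root.

This gives the bound on $|\mathcal N|$. For $|z|\le1-1/N$ we have $|1-\beta'z|\ge\max(1-|\beta'|,1/N)$, and so $|\psi(z)|\le e^{\delta/8}-1\le\delta/4$. Parseval's identity on the circle of radius $1-1/N$ concludes, since $(1-1/N)^{1-N}\le e$. ∎

The next lemma is a simple inequality of the type studied by Turán (1984).

**Lemma 2.** *Let $Q\in\mathcal Q_m$ and $r\in\mathcal K_Q$.*

*(a) If $mh\le n$, then $|[r]_{n+h}|_2\le2^{m+1}|[r]_n|_2$.*

*(b) If $m\le t<n$, then $|r_t|\le2^{m+1}m\,t^{-1/2}|[r]_n|_2$.*

*Proof.* The product $r\prod_l(1-\beta_l^hz^h)$ is a polynomial of degree less than $mh$. Hence
$$r_t^2\le4^m\sum_{l=1}^mr_{t-lh}^2\qquad\text{for }t\ge mh.$$
For (a), sum over $n\le t<n+h$. For (b), average over $1\le h\le t/m$. ∎

### 5.2. The size of a filter is controlled by its output

**Proposition 1.** *Almost surely for large $n$, for all $m\le c\log n$, $Q\in\mathcal Q_m$ and $\phi,r\in\mathcal K_Q$,*
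$$\sqrt n\,|[\phi]_n|_2+|[r]_n|_2\le e^{CL}\,|[\phi\xi+r]_n|_2.$$

*Proof.* Let $\rho=e^{-L/n}$, $z_j=\rho e^{2\pi ij/n}$ and $Z_j=n^{-1/2}[\xi]_n(z_j)$. Choose disjoint blocks $J$ of $L$ consecutive integers in $(0,n/2)$. Choose also arcs $I_J$ of the circle $|z|=\rho$, of angle at most $6\pi L/n$, such that $I_J$ contains the $z_j$ with $j\in J$ and the arcs cover the upper half-circle. Put $\eta=e^{-4L}$.

We claim that, almost surely for large $n$, for all $m$, all $J$ and all complex polynomials $U,R$ of degree less than $m$,
$$\sum_{j\in J}|U(z_j)Z_j+R(z_j)|^2\ge\eta^2\sup_{I_J}|U|^2.\tag{5}$$

*A fixed pair.* Fix $(U,R)$ with $\sup_{I_J}|U|=1$. For a numerical constant $C_0$, the set
$$J'=\{j\in J:\ |U(z_j)|\ge C_0^{-m}\}$$
has at least $L/2$ elements. Indeed, otherwise we could pick $m$ indices in $J\setminus J'$ with gaps at least $L/(4m)$. Lagrange interpolation at these points would give
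$$1\le C_0^{-m}\sum_{l=1}^m\frac{(Cm)^{m-1}}{(l-1)!\,(m-l)!},$$
which is false for $C_0$ large.

Let $Y\in\mathbb R^d$, with $L\le d\le2L$, collect the real and imaginary parts of $(Z_j)_{j\in J'}$. Suppose that $|U(z_j)Z_j+R(z_j)|\le2\eta$ on $J$. For $A$ large, $Y$ then lies within $\tau\sqrt d$ of a deterministic point $y$, where $\tau=e^{-3L}$.

We have $Y=H[\xi]_n$, where $HH'\succeq\frac12e^{-2L}I$ and the columns of $H$ have norm at most $\sqrt{L/n}$. Let $\varphi_Y$ be the characteristic function of $Y$, and let $\zeta$ be a standard Gaussian vector in $\mathbb R^d$. Esseen's smoothing argument gives
$$\mathbb P(|Y-y|_2\le\tau\sqrt d)\le e^{d/2}\,\mathbb Ee^{-|Y-y|_2^2/(2\tau^2)}\le e^{d/2}\,\mathbb E|\varphi_Y(\zeta/\tau)|.$$
Near $s=0$ we have $|\mathbb Ee^{is\xi_0}|\le e^{-s^2/4}$. When $|\zeta|_2\le n^{1/4}$, all coordinates of $H'\zeta/\tau$ are $o(1)$, so
$$|\varphi_Y(\zeta/\tau)|\le\exp\left(-e^{-2L}|\zeta|_2^2/(8\tau^2)\right).$$
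The probability is therefore at most $e^{d/2}\big((2e^L\tau)^d+e^{-\sqrt n/4}\big)\le2e^{-L^2}$.

*All pairs.* Suppose that (3) holds and that (5) fails for a pair with $\sup_{I_J}|U|=1$. Then $\max_J|R(z_j)|\le2\log n$. For the norm $\max(\sup_{I_J}|U|,\max_J|R(z_j)|)$, the pairs satisfying these two conditions have an $\eta/(2\log n)$-net of cardinality at most $e^{20Lm}\le e^{L^2/2}$. Some point of this net satisfies $|U(z_j)Z_j+R(z_j)|\le2\eta$ on $J$. This has probability at most $2e^{-L^2/2}$, which is summable over $J$, $m$ and $n$. The claim follows.

*Conclusion.* Let $\phi=U/Q$, $r=V/Q$ and $u=[\phi\xi+r]_n$. As polynomials,
$$Qu=U[\xi]_n+V+z^nV_1,\qquad\deg V_1<m.$$
Since $z_j^n=e^{-L}$ does not depend on $j$, there is $R$ of degree less than $m$ such that
$$n^{-1/2}u(z_j)=\frac{U(z_j)Z_j+R(z_j)}{Q(z_j)}\quad\text{for all }j.$$
This way of absorbing transients is familiar in system identification (Pintelon, Schoukens & Vandersteen, 1997).

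Each factor of $Q$ has modulus at least $L/(2n)$ on $I_J$. Hence $|Q|$ varies on $I_J$ by a factor at most $(1+12\pi)^m\le e^L$. By (5) and Parseval's identity,
$$\sum_t\rho^{2t}\phi_t^2\le\frac{6L}{n}\sum_J\sup_{I_J}|\phi|^2\le\frac{e^{CL}}{n}\sum_j\frac{|u(z_j)|^2}{n}\le\frac{e^{CL}}{n}|u|_2^2.$$
This bounds $|[\phi]_n|_2$. The bound on $|[r]_n|_2$ then follows from (4). ∎

### 5.3. Proof of Theorem 2

Define $N_{j+1}=N_j+\lfloor N_j/\log^2N_j\rfloor$, starting from a large integer. Fix $N=N_{j+1}$ and $m,k$. We treat all $n\in[N_j,N]$ simultaneously, and $L$ is now computed with $N$ in place of $n$. For a pair of series $\theta=(\phi,r)$ put
$$u(\theta)=\phi\xi+r,\qquad\|\theta\|=\sqrt N|[\phi]_N|_2+|[r]_N|_2,\qquad G_n(\theta)=\sum_{t<n}\left(u_t\xi_t-\tfrac12u_t^2\right).$$
By (4), $|[u(\theta)]_N|_2\le\|\theta\|\log N$.

Let $x=k\log N+C_*mL$, where $C_*$ is to be chosen; for large $N$ we have $x\le\log^3N$. Suppose that $\frac12|\Pi_{S_n(Q)}[\xi]_n|_2^2>x$ for some $n\in[N_j,N]$ and $Q\in\mathcal Q_{m,k}$. Rescaling the projection yields $\theta\in E_Q$ with
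$$|[u(\theta)]_n|_2^2=2x,\qquad G_n(\theta)\ge x.$$
By Proposition 1 and Lemma 2(a), $\|\theta\|\le M:=e^{C_1L}$, where $C_1$ does not depend on $C_*$.

*Step 1: a finite family.* Apply Lemma 1 with $\delta=e^{-L}/M$. For each $Q'\in\mathcal N$, take an $e^{-L}$-net of the ball of radius $2M$ in $(E_{Q'},\|\cdot\|)$. The union $\Theta$ of these nets is deterministic, and
$$\log|\Theta|\le k\log N+CmL.$$
Let $Q'$ and $\psi$ be associated with $Q$. Then $\theta_1=(1-\psi)\theta$ belongs to $E_{Q'}$, and $\|\theta-\theta_1\|\le e^{-L}$. Let $\theta'=(\phi',r')\in\Theta\cap E_{Q'}$ be within $e^{-L}$ of $\theta_1$.

*Step 2: chaining the remainder.* With $s=\lceil\log N\rceil$ we have
$$\theta-\theta'=\Delta+\psi^s\theta,\qquad\Delta=\sum_{l<s}\psi^l\theta_1-\theta'.$$
Here $\|\psi^s\theta\|\le N^{-2}$ and $\|\Delta\|\le3e^{-L}$. Moreover $\Delta$ lies in the linear space $E_{(Q')^s}$, defined with $ms$ in place of $m$. This space does not depend on $Q$, and its dimension is at most $2ms$.

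For $\Delta=(\phi,r)$ in this space, set
$$Y_\Delta=\sum_{t<n}u_t(\Delta)\xi_t=[\xi]_n'T[\xi]_n+\langle[r]_n,[\xi]_n\rangle.$$
The matrix $T$ is strictly lower triangular, and $\|T\|_{\rm op}\le\|T\|_{\rm HS}\le\|\Delta\|$. By the Hanson–Wright bound (Rudelson & Vershynin, 2013), the logarithm of the Laplace transform of the quadratic term is at most $C\lambda^2\|T\|_{\rm HS}^2$ for $|\lambda|\,\|T\|_{\rm op}\le c$. By the Cauchy–Schwarz inequality, Theorem 1 therefore applies with both norms equal to multiples of $\|\cdot\|$. It gives
$$\sup_{\|\Delta\|\le3e^{-L}}|Y_\Delta|\le Ce^{-L}(2ms+\log^3N)\le1$$
outside an event of probability $2e^{-\log^3N}$. This allows a union bound over $Q'$ and $n$.

The contribution of $\psi^s\theta$ to $\sum u_t\xi_t$ is $o(1)$ by (3). Also $|[u(\theta)-u(\theta')]_N|_2\le2e^{-L}\log N$. Consequently, with $u'=u(\theta')$,
$$G_n(\theta')\ge x-3,\qquad|[u']_n|_2^2\le2x+1.\tag{6}$$

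*Step 3: the coordinates where $u'$ is small.* Each $(\phi'\xi)_t$, $t<N$, is sub-Gaussian with parameter at most $2aMN^{-1/2}$. Outside an event of probability $e^{-N^{1/4}}$, we thus have $|(\phi'\xi)_t|\le N^{-1/4}$ for all $t<N$ and all $\theta'\in\Theta$. By Lemma 2(b), there is $t_0=\lceil e^{C_2L}\rceil$ such that $|r'_t|\le e^{-L}$ for $t_0\le t<N$. Hence $|u'_t|\le2e^{-L}$ in this range.

Let $\kappa(\lambda)=\log\mathbb Ee^{\lambda\xi_0}$. It satisfies $\kappa(\lambda)\le\lambda^2/2+C|\lambda|^3$ for $|\lambda|\le1$. Since $\phi'(0)=0$, the sequence $u'$ is predictable, and
$$\exp\sum_{t_0\le t<n}\left(u'_t\xi_t-\kappa(u'_t)\right)$$
is a martingale in $n$ with mean one. By the maximal inequality, outside an event of probability $e^{-L}$, all these martingales stay below $|\Theta|e^L$. By (6), $C\sum_{t_0\le t<n}|u_t'|^3\le1$. Therefore
$$\sum_{t_0\le t<n}\left(u'_t\xi_t-\tfrac12u_t'^2\right)\le\log|\Theta|+L+1.\tag{7}$$

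*Step 4: the first coordinates.* Both $t_0$ and $M$ are $O(N^{1/10})$. Replacing $u'_t$ by $r'_t$ for $t<t_0$ therefore changes the sum by $o(1)$, and
$$\sum_{t<t_0}\left(u'_t\xi_t-\tfrac12u_t'^2\right)\le\tfrac12\chi(Q')^2+1,\qquad\chi(Q'):=\left|\Pi_{[\mathcal K_{Q'}]_{t_0}}[\xi]_{t_0}\right|_2.$$
Apply Lemma 1 with parameters $(t_0,1/t_0,m)$ in place of $(N,\delta,k)$. It provides at most $e^{CmL}$ polynomials $Q''$ such that every $Q'\in\mathcal Q_m$ satisfies
$$\chi(Q')\le2\chi(Q'')+|[\xi]_{t_0}|_2/t_0$$
for one of them. The last term is at most 1 by (3). By (2), outside an event of probability $2e^{-L}$,
$$\sup_{Q'\in\mathcal Q_m}\chi(Q')^2\le CmL.\tag{8}$$

Together, (6), (7) and (8) give $x\le k\log N+CmL$ with $C$ independent of $C_*$. This is a contradiction for $C_*>C$.

Summed over $m$ and $k$, the exceptional probabilities are $O(e^{-\sqrt{\log N}}\log^2N)$. There are $O(l^2)$ terms $N_j$ in $[e^l,e^{l+1}]$, so the Borel–Cantelli lemma applies. Since $\log N\le\log n+1$, the theorem follows. ∎

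### 5.4. Proof of Theorem 3 and Corollary 1

By scale invariance we take $\sigma_0=1$. We write $\xi$ for $[\xi]_n$ inside norms and inner products.

*Reduction to least squares.* Let $f\in\mathcal F_{p,q}$. Separating the innovations before and after time 0 gives
$$\Gamma_n(f)=\sigma^2(TT'+HH').$$
Here $T$ is the unit lower triangular Toeplitz matrix of $Q/P$. The columns of $H$ have the form $[R/P]_n$ with $\deg R<\max(p,q)$. It follows that $\det\Gamma_n(f)\ge\sigma^{2n}$ and
$$\sigma^2X'\Gamma_n(f)^{-1}X=\min\{|e|_2^2+|s|_2^2:\ Te+Hs=X\}.\tag{9}$$
A vector $e$ feasible in (9) satisfies $PX=Qe+R$ modulo $z^n$, for some $R$ as above. Similarly, $P_0X=Q_0\xi+R_0$ modulo $z^n$.

Put $m=p+q+p_0+q_0+1$, $\tilde P=PQ_0$ and $\tilde Q=QP_0\in\mathcal Q_m$. Then $e=[\xi]_n-u$, where
$$u=[\phi\xi+r]_n,\qquad\phi=\frac{\tilde Q-\tilde P}{\tilde Q},\qquad r=\frac{RP_0-PR_0}{\tilde Q}.$$
In particular $u\in S_n(\tilde Q)$. Let $\bar G$ be the supremum of $G=\langle u,\xi\rangle-\frac12|u|_2^2$ over $(P,Q,R)$. Since $|e|_2^2=|\xi|_2^2-2G$, maximizing over $\sigma$ gives
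$$\hat\ell_n(p,q)\le-\frac n2\log\frac{|\xi|_2^2-2\bar G}{n}-\frac n2.\tag{10}$$

For the true density $f_0$, we have $X=T[\xi]_n+Hs$ with a random vector $s$ that does not depend on $n$. The columns of $T^{-1}H$ have the form $[R/Q_0]_n$, so they are bounded. Hence
$$\log\det\Gamma_n(f_0)=O(1),\qquad X'\Gamma_n(f_0)^{-1}X\le|\xi|_2^2+O(1)\quad\text{a.s.}\tag{11}$$
Recall that $|\xi|_2^2=n+O(\sqrt{n\log\log n})$ almost surely. By (10) and (11), any bound $\bar G\le g$ with $|g|\le C\log^2n$ implies $\Lambda_n(p,q)\le g+O(1)$.

*Locating the roots.* Choose $\delta_0\le1/4$ so small that the closed discs of radius $\delta_0$ around the distinct reciprocal roots of $P_0Q_0$ are disjoint, avoid 0, and lie in $\{|w|<1-2\delta_0\}$.

Consider $(P,Q,R)$ with $G\ge-\log^2n$. We have
$$G\le|u|_2\,|\Pi_{S_n(\tilde Q)}\xi|_2-\tfrac12|u|_2^2,$$
so Theorem 2 with $k=m$ gives $|u|_2\le C\log n$. By Proposition 1, $|[\phi]_n|_2\le e^{CL}n^{-1/2}$. Since $\tilde Q-\tilde P=[\tilde Q\phi]_m$, the absolute values of its coefficients sum to at most $n^{-1/3}$. Thus the monic polynomials
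$$Q^*(w)=w^m\tilde Q(1/w),\qquad P^*(w)=w^m\tilde P(1/w)$$
differ by at most $n^{-1/3}$ on the unit disc.

On a circle $|w-w_0|=s$, we have $|Q^*(w)|\ge\prod_l\big|s-|\beta_l-w_0|\big|$, where the $\beta_l$ are the roots of $Q^*$. By Chebyshev's lower bound for monic polynomials, every interval of length $\delta_0/2$ contains a value of $s$ for which this product is at least $(\delta_0/8)^m$. For $c$ small this exceeds $n^{-1/3}$, and Rouché's theorem applies on such a circle. We use it in two ways.

- Take $w_0=0$ and $s\in[1-2\delta_0,1-\delta_0]$. Then $P$ and $Q$ have the same number $\nu$ of reciprocal roots of modulus larger than $s$.
- Take for $w_0$ a reciprocal root of $Q_0$ of multiplicity $\mu$, and $s\in[\delta_0/2,\delta_0]$. Since $P_0$ has no reciprocal root in this disc, $Q$ has at least $\mu$ there. The same holds for $P_0$ and $P$.

Hence $p\ge p_0+\nu$, $q\ge q_0+\nu$ and $\tilde Q\in\mathcal Q_{m,\lfloor\nu/2\rfloor}$.

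If $p<p_0$ or $q<q_0$, no such triple exists, and $\bar G\le-\log^2n$. Otherwise $\lfloor\nu/2\rfloor\le k(p,q)$, and Theorem 2 gives
$$\bar G\le k(p,q)\log n+Cm(m+\sqrt{\log n}).$$
This proves Theorem 3.

For Corollary 1, let $p\ge p_0$, $q\ge q_0$ and $j=p+q-p_0-q_0\ge1$. Then $k(p,q)\le j/4$, so
$$\Lambda_n(p,q)\le j\left(\tfrac14+o(1)\right)\log n$$
uniformly in $p+q\le K_n$. This is less than the additional penalty $\gamma j\log n$. Any other pair loses at least $\frac12\log^2n$ in log-likelihood and saves at most $\gamma(p_0+q_0)\log n$ in penalty. ∎

We record a consequence of (10), (11) and the bound on $\bar G$:
$$\hat\ell_n(p_0,q_0)\le\ell_n(f_0)+O(\sqrt{\log n})\quad\text{a.s.}\tag{12}$$

### 5.5. Proof of Theorem 4

Only the lower bound remains, and we may assume $k=k(p,q)\ge1$. Let $\Gamma_0=\Gamma_n(f_0)$, whose eigenvalues lie between two positive constants, and let $Z=\Gamma_0^{-1/2}X$. For $0<j<n/2$, let $a_j,b_j$ be the unit cosine and sine vectors of frequency $2\pi j/n$. Let $v_j$ be the unit vector in the direction of $\Gamma_0^{-1/2}a_j$.

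We have $\sum_{j'}\langle v_j,v_{j'}\rangle^2\le C$ for every $j$. With $\epsilon=1/\log n$, we can therefore select $k$ disjoint groups of at least $n/\log^3n$ indices such that $|\langle v_j,v_{j'}\rangle|\le\epsilon$ for any two distinct selected indices.

By Slepian's lemma, the maximum of $\langle v_j,Z\rangle$ over a group stochastically dominates $\sqrt{1-\epsilon}\max_jg_j+\sqrt\epsilon\,g_0$, where the $g_j$ are independent standard Gaussian variables. By the Borel–Cantelli lemma, almost surely for large $n$, the $l$-th group contains an index $j_l$ with
$$\langle v_{j_l},Z\rangle^2\ge(2-o(1))\log n.$$

Let $\tau=\log n$ and
$$\Gamma=\Gamma_0+\tau\sum_{l=1}^k(a_{j_l}a_{j_l}'+b_{j_l}b_{j_l}').$$
This matrix is a limit of matrices $\Gamma_n\big(f_0(1+\sum_lh_l)\big)$, where $h_l$ is an AR(2) density that concentrates at $\pm2\pi j_l/n$. These densities belong to $\mathcal F_{p_0+2k,\,q_0+2k}\subset\mathcal F_{p,q}$.

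Let $V$ be the matrix with columns $\Gamma_0^{-1/2}a_{j_l}$ and $\Gamma_0^{-1/2}b_{j_l}$. Its singular values lie between two positive constants. By Woodbury's formula,
$$\hat\ell_n(p,q)-\ell_n(f_0)\ge\tfrac12Z'V(\tau^{-1}I+V'V)^{-1}V'Z-\tfrac12\log\det(I+\tau V'V).$$
The right-hand side is at least
$$\frac{1-C/\tau}{2(1+k\epsilon)}\sum_{l=1}^k\langle v_{j_l},Z\rangle^2-k\log(1+C\tau)\ge(k-o(1))\log n.$$
We conclude with (12). ∎

### 5.6. Proof of Theorem 5

We take $X\sim\mathcal N(0,I_n)$ and $W=\lfloor m/5\rfloor$. Frequencies are measured on $\mathbb R/n\mathbb Z$. Put
$$e_x=n^{-1/2}(e^{2\pi ixt/n})_{0\le t<n},\qquad\Gamma(\mu)=\int e_xe_x^*\,\mu(dx),$$
so that Lebesgue measure gives the identity. Write $X=\sum_jZ_je_j$. The $Z_j$ with $0<j<n/2$ are independent standard complex Gaussian variables, and $Z_{-j}=\bar Z_j$.

For a polynomial $v$ of degree less than $n$, we write $v(x)$ for its value at $z=e^{2\pi ix/n}$. For even $\mu$, we then have $v^*\Gamma(\mu)v=n^{-1}\int|v(x)|^2\mu(dx)$. We also put $\omega_j=e^{2\pi ij/n}$.

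Once the constant $C$ in $m\ge C\log n$ is large, each exceptional event below has probability $O(n^{-3})$. This is summable over $m$ and $n$.

*Step 1: representing $X$ with fewer sinusoids.* Let $S$ be a large integer and $\eta$ a small positive number, both numerical. Put $(w_1,\dots,w_5)=(1,1,i,i,0)$. Call a positive multiple $k$ of $S$, with $k+5\le W/10$, *good* if
$$|Z_k|\le\eta,\qquad|Z_{k+l}-w_l|\le\eta\quad(1\le l\le5).$$
These events are independent and have a fixed positive probability. Outside an event of probability $e^{-cW}$, there are at least $d=\lfloor c_0W\rfloor$ good indices, for a numerical constant $c_0\in(0,1/4)$. Let $\mathcal D_+$ be the set of the first $d$ of them, and put
$$\mathcal D=\mathcal D_+\cup(-\mathcal D_+),\qquad\mathcal M=\{\pm(k+l):\ k\in\mathcal D_+,\ 1\le l\le5\}.$$

Let $\mathrm{ct}(x)=\frac\pi n\cot\frac{\pi x}n$. We look for real numbers $(b_j)_{j\in\mathcal M}$, with $b_{-j}=-b_j$, such that for each $k\in\mathcal D_+$
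$$\sum_{l=1}^5b_{k+l}=0,\qquad\sum_{l=1}^5Z_{k+l}b_{k+l}=0,\qquad Z_k+\sum_{j\in\mathcal M}(Z_k-Z_j)b_j\,\mathrm{ct}(k-j)=0.\tag{13}$$
This is a linear system of the Loewner type met in barycentric interpolation (Antoulas & Anderson, 1986).

Keep in the last sum only the indices $j=k+l$. The three sums in (13) then define a map on $\mathbb R^5$ that is within $O(\eta+n^{-2})$ of
$$b\mapsto\left(\sum_lb_l,\ \sum_lw_lb_l,\ \sum_lw_lb_l/l\right)\in\mathbb R\times\mathbb C^2.$$
The latter map is invertible.

Under the first two conditions in (13), the five indices attached to another $k'\in\mathcal D$ contribute at most $C|b|_\infty/|k-k'|^2$ to the last sum. These contributions total at most $C|b|_\infty/S^2$. For $S$ large and $\eta$ small, a Neumann series therefore gives a solution with $|b|_\infty\le C\eta$.

Consider the real even function
$$F(x)=1+\sum_{j\in\mathcal M}b_j\,\mathrm{ct}(x-j).$$
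By the same cancellation, $|F-1|\le C\eta\le1/2$ at all points whose distance to $\mathcal M$ is at least $1/20$. So for $j\in\mathcal M$, the function $(x-j)F(x)$ has a real zero $\zeta_j$ with $|\zeta_j-j|<1/20$. We choose these zeros so that $\zeta_{-j}=-\zeta_j$, with $\zeta_j=j$ when $b_j=0$. For $j\notin\mathcal M$ we put $\zeta_j=j$.

Expanding the exponential, as in Duffin & Eachus (1942), gives for all coefficient vectors $\alpha$
$$\Big|\sum_j\alpha_j(e_{\zeta_j}-e_j)\Big|_2\le(e^{\pi/10}-1)|\alpha|_2\le\tfrac12|\alpha|_2.$$
Thus the $e_{\zeta_j}$ form a basis, and $X=\sum_j\alpha_je_{\zeta_j}$ with $|\alpha|_2\le2|X|_2$. Moreover
$$\sum_j(\alpha_j-Z_j)e_{\zeta_j}=-\sum_{j\in\mathcal M}Z_j(e_{\zeta_j}-e_j).$$
Hence $|\alpha-Z|_2^2\le CW$, and $\alpha-Z$ depends only on the $Z_j$ with $|j|\le W$.

We claim that $\alpha_k=0$ for $k\in\mathcal D$. As a function of $z$, $F$ is rational and bounded at infinity, with at most simple poles at the $\omega_j$, $j\in\mathcal M$. Therefore
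$$v_k=\frac{\omega_k}{n}\,\frac{z^n-1}{z-\omega_k}\,F$$
is a polynomial of degree less than $n$. It vanishes at every $\zeta_j$ with $j\ne k$. Its only possibly nonzero values at the integers are
$$v_k(k)=F(k),\qquad v_k(j)=-b_j\left(\mathrm{ct}(k-j)+i\pi/n\right)\quad(j\in\mathcal M).$$
Comparing the two expansions of $X$ gives $\sum_j\alpha_jv_k(\zeta_j)=\sum_jZ_jv_k(j)$. For $k\in\mathcal D_+$, the right-hand side vanishes by (13), so $\alpha_kF(k)=0$. Since $F(k)\ge1/2$ and $\alpha_{-k}=\bar\alpha_k$, the claim follows.

*Step 2: the spectral measure.* Let $s(x)=\sin(\pi x/n)/\sin(\pi W/n)$ and
$$h=\frac{s^{2W}+e^{-W/2}}{s^{2W}+1}.$$
For $|x|\le n/2$, this function satisfies:

- $e^{-W/2}\le h\le1$ and $\int(1-h)\le5W$;
- $h(x)\ge1/2$ for $|x|\ge W$;
- $h(x)\le2e^{-W/2}$ for $|x|\le W/2$.

Write $\Gamma(h)$ for $\Gamma(h\,dx)$, and define
$$\Gamma=\Gamma(h)+n^2\sum_{|j|<2W,\ j\notin\mathcal D}e_{\zeta_j}e_{\zeta_j}^*.$$
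Replace each of the fewer than $4W$ atoms by a Poisson kernel. The resulting density is a ratio of positive even trigonometric polynomials of degree at most $5W$. By the Fejér–Riesz theorem it belongs to $\mathcal F_{m,m}$. Letting the kernels concentrate, we get
$$\hat\ell_n(m,m)\ge-\tfrac12\log\det\Gamma-\tfrac12X'\Gamma^{-1}X.\tag{14}$$

*Step 3: the determinant.* Consider the polynomials $v=\sum_{k\in\mathcal D}a_kv_k$ whose coefficients satisfy
$$\sum_{k\in\mathcal D}a_k\omega_k(\omega_k-1)^l=0\qquad(0\le l<d).$$
They vanish at all the atoms. Since $v(k)=a_kF(k)$ for $k\in\mathcal D$, we have $|v|_2^2\ge|a|_2^2/(4n)$, and they form a space of dimension at least $d$. Expanding $1/(z-\omega_k)$ in powers of $(\omega_k-1)/(z-1)$ gives
$$v=\sum_{k\in\mathcal D}a_kv_k\left(\frac{\omega_k-1}{z-1}\right)^d.$$
For $|x|\ge W/2$, the ratios in parentheses have modulus at most $1/4$, and $|v_k|\le2$. Thus $|v(x)|^2\le8d\,16^{-d}|a|_2^2$ for such $x$, and
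$$v^*\Gamma v\le\left(32dn\,16^{-d}+2e^{-W/2}\right)|v|_2^2\le e^{-d}|v|_2^2.$$
So $\Gamma$ has at least $d$ eigenvalues below $e^{-d}$. Since $h\le1$, at most $4W$ eigenvalues exceed 1, and each is at most $1+4Wn^2$. Consequently
$$\log\det\Gamma\le-d^2+CW\log n.\tag{15}$$

*Step 4: the quadratic form.* Let $E$ be the span of the $e_j$ with $2W\le|j|\le n/2$. We first show that
$$y^*\Gamma(h)^{-1}y\le C\log^2W\,|y|_2^2\qquad\text{for }y\in E.\tag{16}$$
Let $\chi$ be the convolution of the indicator of $[-1,2]$ with a centered Gaussian density of variance $1/W$. Then $|\chi-1|\le e^{-W/2}$ on $[0,1]$, and its Fourier transform satisfies
$$|\hat\chi(x)|\le C(1+|x|)^{-1}e^{-2\pi^2x^2/W}.$$
Hence $e_j=\int_{-W}^W\hat\chi(x)e_{j+x}\,dx$, up to an error of norm $Ce^{-W/2}$.

Any $y\in E$ can thus be written as $y=\int g(x)e_x\,dx+y''$, where $g$ is supported in $\{|x|\ge W\}$ and $|y''|_2^2\le Cne^{-W}|y|_2^2$. Schur's test gives $\|g\|_{L^2}\le C\log W\,|y|_2$. It follows that
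$$y^*\Gamma(h)^{-1}y\le2\int|g|^2/h+2e^{W/2}|y''|_2^2,$$
which gives (16).

Let $H\succeq0$ be the compression of $\Gamma(h)^{-1}-I$ to $E$. By (16), $\|H\|_{\rm op}\le C\log^2W$. The eigenvalues $\delta_l$ of $I-\Gamma(h)$ sum to at most $5W$. By interlacing, the $l$-th largest eigenvalue of $H$ is at most
$$\min\left(C\log^2W,\ \frac{\delta_l}{1-\delta_l}\right).$$
Hence $\operatorname{tr}H\le CW\log^2W$.

Now take $y=\sum_{|j|\ge2W}\alpha_je_j$. By Step 1, $X-y$ is a combination of the vectors $e_{\zeta_j}$ that appear in $\Gamma$. Therefore
$$X'\Gamma^{-1}X\le y'\Gamma(h)^{-1}y+\frac{|\alpha|_2^2}{n^2}=|y|_2^2+y'Hy+\frac{|\alpha|_2^2}{n^2}.$$
We have $y=\Pi_EX+y_1$, where $|y_1|_2^2\le CW$ and $y_1$ is independent of $\Pi_EX$. Outside an event of probability $O(n^{-3})$, Gaussian tail bounds give
$$|X|_2^2\le2n,\qquad\langle\Pi_EX,y_1\rangle\le C\sqrt{W\log n},\qquad X'HX\le2\operatorname{tr}H+C\|H\|_{\rm op}\log n.$$
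Thus
$$X'\Gamma^{-1}X\le|X|_2^2+CW\log^2W.\tag{17}$$

Combining (12), (14), (15) and (17), we obtain
$$\Lambda_n(m,m)\ge\tfrac12d^2-CW(\log n+\log^2W).$$
Since $d=\lfloor c_0W\rfloor$, this is at least $cm^2$ as soon as $m$ exceeds a large enough multiple of $\log n$. ∎

## References

An, H.-Z., Chen, Z.-G. and Hannan, E. J. (1983). The maximum of the periodogram. *J. Multivariate Anal.* 13, 383–400.

Antoulas, A. C. and Anderson, B. D. O. (1986). On the scalar rational interpolation problem. *IMA J. Math. Control Inform.* 3, 61–88.

Baraud, Y. (2009). A Bernstein-type inequality for suprema of random processes with an application to statistics. arXiv preprint.

Csiszár, I. and Shields, P. C. (2000). The consistency of the BIC Markov order estimator. *Ann. Statist.* 28, 1601–1619.

Dacunha-Castelle, D. and Gassiat, E. (1999). Testing the order of a model using locally conic parametrization: population mixtures and stationary ARMA processes. *Ann. Statist.* 27, 1178–1209.

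Duffin, R. J. and Eachus, J. J. (1942). Some notes on an expansion theorem of Paley and Wiener. *Bull. Amer. Math. Soc.* 48, 850–855.

Fuhrmann, D. R. and Miller, M. I. (1988). On the existence of positive-definite maximum-likelihood estimates of structured covariance matrices. *IEEE Trans. Inform. Theory* 34, 722–729.

Gassiat, E. and van Handel, R. (2013). Consistent order estimation and minimal penalties. *IEEE Trans. Inform. Theory* 59, 1115–1128.

Hannan, E. J. (1980). The estimation of the order of an ARMA process. *Ann. Statist.* 8, 1071–1081.

Hannan, E. J. (1982). Testing for autocorrelation and Akaike's criterion. *J. Appl. Probab.* 19A, 403–412.

Hannan, E. J. and Deistler, M. (1988). *The Statistical Theory of Linear Systems.* Wiley.

Hannan, E. J. and Quinn, B. G. (1979). The determination of the order of an autoregression. *J. Roy. Statist. Soc. B* 41, 190–195.

Kavalieris, L. and Hannan, E. J. (1994). Determining the number of terms in a trigonometric regression. *J. Time Ser. Anal.* 15, 613–625.

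Mendes, E. F. (2026). Consistent order selection under non-identifiability and dependence. arXiv:2609.23220.

Pintelon, R., Schoukens, J. and Vandersteen, G. (1997). Frequency domain system identification using arbitrary signals. *IEEE Trans. Automat. Control* 42, 1717–1720.

Pötscher, B. M. (1990). Estimation of autoregressive moving-average order given an infinite number of models and approximation of spectral densities. *J. Time Ser. Anal.* 11, 165–179.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18, no. 82.

Schwarz, G. (1978). Estimating the dimension of a model. *Ann. Statist.* 6, 461–464.

Turán, P. (1984). *On a New Method of Analysis and Its Applications.* Wiley.

Veres, S. (1987). Asymptotic distributions of likelihood ratios for overparametrized ARMA processes. *J. Time Ser. Anal.* 8, 345–357.
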